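\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\calH}{\mathcal H}
\newcommand{\la}{\lambda}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\product}{[\cdot\,,\cdot]}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}
\begin{center}
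{\LARGE\bf Optimal enclosures for the non-real spectrum of\\[1mm] differential operators with indefinite weights}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Behrndt, Philipp and Trunk enclosed the non-real spectrum of a bounded perturbation of a non-negative operator in a Krein space in an explicit compact set. We find the smallest possible set, for all values of the parameters involved. We also find the smallest enclosure for the operators $\sgn(x)(-d^2/dx^2+q)$ with $q\ge-\gamma$. It is swept out by the eigenvalues of Dirichlet problems with constant potential, and it gives $|\Im\la|\le 0.8790\ldots\gamma$ and $|\la|<1.3453\ldots\gamma$ with best possible constants.
\end{abstract}

\noindent{\it Keywords:} Krein space, non-negative operator, non-real spectrum, indefinite weight, Sturm-Liouville equation, Weyl function, sharp constant

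\noindent{\it MSC 2020:} 47B50, 47A55, 34B24, 34L15

\section{Introduction}
Let $T$ be a semibounded selfadjoint differential operator in an $L^2$ space, and let $w$ be a real weight which takes both signs. The operator
$$
A=\frac1w\,T
$$
is selfadjoint only with respect to an indefinite inner product. It may have non-real spectrum as soon as $T$ has negative spectrum. The model case is
\begin{equation}\label{SL}
Af=\sgn(\cdot)\,(-f''+qf)\quad\text{in }L^2(\R).
\end{equation}

Explicit bounds for this non-real spectrum go back to Behrndt, Philipp and Trunk \cite{BPT}. They write $A=A_0+V$, where $A_0$ is non-negative in a Krein space with fundamental symmetry $J$ and $V$ is bounded. Their main result \cite[Theorem 3.1]{BPT} places the non-real spectrum within distance $r$ of $[-d,d]$, where
\begin{equation}\label{old}
r=\frac{1+\tau_0}{2}\,\|V\|,\qquad d=\frac{1+\tau_0}{2}\,v,\qquad v=-\min\sigma(JV)>0,
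\end{equation}
and $\tau_0\ge1$ is the resolvent integral \eqref{tau0} below. Philipp \cite{P} extended this to relatively bounded $V$; see \cite{BPT26} for a recent account of both theorems. We know of no smaller enclosure for bounded $V$.

For \eqref{SL} the result of \cite{BPT} gives $r,d\le5\|q\|_\infty$, and the constant was lowered to $2+\sqrt2$ in \cite{P}. The estimate $|\Im\la|\le2\|q\|_\infty$ is proved in \cite{BPT} and appears as the endpoint of the $L^p$ bounds of Cuenin and Ibrogimov \cite{CI}, who also found the optimal enclosure for complex $q\in L^1(\R)$. Under the one-sided condition $q\ge-\gamma$, Behrndt, Schmitz and Trunk \cite{BST} obtained $|\Im\la|\le6\sqrt3\,\gamma$ and $|\la|\le(6\sqrt3+\frac92)\gamma$.

Our first objective is the optimal form of the abstract theorem. Theorem~\ref{t:main} gives an enclosure in terms of $\tau_0$, $\min\sigma(JV)$ and $\max\sigma(JV)$. Theorem~\ref{t:opt} shows that the spectrum of a single operator $A_0+V$ can fill it. In particular, \eqref{old} can be replaced by
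$$
r=\frac{\tau_0+\tau_0^{-1}}{2}\sqrt{v\|V\|},\qquad d=\frac{\tau_0+\tau_0^{-1}}{2}\,v .
$$
As in \cite{BPT}, we use the fundamental decomposition which reduces $A_0$. We do not estimate the blocks of $V$ separately, but test the eigenvalue equation against the two components of an approximate eigenvector. This is in the spirit of the quadratic numerical range \cite{T}.

Our second objective is the optimal enclosure for \eqref{SL} when $q\ge-\gamma$. We show in Theorem~\ref{t:SL} that the extremal problem is Richardson's equation $-f''-\gamma f=\la\sgn(\cdot)f$, cf.\ \cite{R}, with Dirichlet conditions on intervals $(-a,b)$. The best constants for $|\Im\la|/\gamma$ and $|\la|/\gamma$ are $0.8790\ldots$ and $1.3453\ldots$. The proof uses invariant regions for the Riccati equation of the Weyl function. According to \cite{BPT}, a relation between the non-real eigenvalues and $\min\sigma(T)$ is conjectured in \cite[Remark 11.4.1]{Z}. Example~\ref{ex} shows that there is no bound in terms of $\min\sigma(T)$ alone. We do not determine the optimal set for \eqref{SL} when an upper bound for $q$ is prescribed as well.

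\medskip\noindent
{\bf Notation:} $\C^+$ is the open upper half-plane, $\R^\pm$ are the open half-axes, and $\ol\C=\C\cup\{\infty\}$. We put $K_r(\Delta)=\{\la\in\C:\dist(\la,\Delta)\le r\}$ and write $\sigma_{ap}$ for the approximate point spectrum. Results of \cite{BPT} are numbered as in the arXiv version.

\section{Selfadjoint operators in Krein spaces}
Let $(\calH,(\cdot,\cdot))$ be a Hilbert space with norm $\|\cdot\|$. Let $G=G^*$ be bounded and boundedly invertible, and put $\product=(G\cdot,\cdot)$. A {\it fundamental symmetry} is a bounded involution $\wt J$ such that $[\wt J\cdot,\cdot]$ is a scalar product equivalent to $(\cdot,\cdot)$. If $G^2=I$, we write $G=J$.

An operator $A$ is selfadjoint in the Krein space $(\calH,\product)$ if $GA$ is selfadjoint in the Hilbert space. For such $A$,
\begin{equation}\label{ap}
\la\in\sigma(A)\setminus\sigma_{ap}(A)\quad\Longrightarrow\quad\ol\la\in\sigma_p(A).
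\end{equation}
We call $A$ {\it non-negative} if also $GA\ge0$ and $\rho(A)\ne\emptyset$. For the spectral function and the critical points $0$, $\infty$ of such operators see \cite{L}. Following \cite{LMM}, a point $\la\in\sigma_{ap}(A)$ is of {\it positive} ({\it negative}) {\it type} if $\liminf[f_k,f_k]>0$ (resp.\ $\limsup[f_k,f_k]<0$) whenever $\|f_k\|=1$ and $(A-\la)f_k\to0$.

By \cite[Theorem 2.6]{BPT}, the following definition is equivalent to the one used there.

\begin{definition}\label{d:nn}
Let $K\subset\C$ be compact and symmetric about $\R$, with $0\in K$ and $\C^+\setminus K$ simply connected. A selfadjoint operator $A$ is {\it non-negative over} $\ol\C\setminus K$ if
\begin{itemize}
\item[(a)] $\sigma(A)\setminus\R\subset K$;
\item[(b)] the spectral points in $\R^+\setminus K$ are of positive type, and those in $\R^-\setminus K$ are of negative type;
\item[(c)] $\|(A-\la)^{-1}\|\le M|\la|^{2m-2}|\Im\la|^{-m}$ for some $M,m\ge1$ and all non-real $\la$ of large modulus.
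\end{itemize}
\end{definition}

\begin{proposition}\label{p:known}
Let $A_0$ be non-negative in $(\calH,\product)$.
\begin{itemize}
\item[\rm(i)] If $0$ and $\infty$ are not singular critical points and $\ker A_0=\ker A_0^2$, then $A_0$ commutes with a fundamental symmetry $\wt J$. If moreover $\ker A_0=\{0\}$, then $\wt J=\sgn A_0$ and
\begin{equation}\label{tau0}
\|\wt J\|\le\tau_0:=\limsup_{n\to\infty}\|J_n\|<\infty,\qquad J_n=\frac1\pi\int_{1/n}^n\bigl((A_0+it)^{-1}+(A_0-it)^{-1}\bigr)\,dt .
\end{equation}
\item[\rm(ii)] If $A_0$ commutes with a fundamental symmetry and $V$ is bounded and selfadjoint in $(\calH,\product)$, then $A_0+V$ satisfies {\rm(c)}, and $\infty$ is not a singular critical point of $A_0+V$.
\end{itemize}
\end{proposition}

For (i) see \cite[Section 3]{BPT26} and \cite[Sections 3.3 and 3.4]{BPT}. Part (ii) is contained in \cite[Theorem 3.5 and Proposition 2.3]{BPT}. If $G=J$, then $\|\wt J\|=\tau_0$ in \eqref{tau0}. Indeed, the spectral theorem for the scalar product $[\wt J\cdot,\cdot]$ gives $0\le[J_nf,f]\le[\wt Jf,f]$, whence $\|J_n\|=\|JJ_n\|\le\|\wt J\|$.

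\section{Bounded perturbations of non-negative operators}
\subsection{The enclosure and its optimality}
For $\tau\ge1$, $v_->0$ and $v_+\ge-v_-$ put
$$
c=\frac{\tau+\tau^{-1}}2,\qquad s=\frac{\tau-\tau^{-1}}2,\qquad p(\mu)=\sqrt{(v_--\mu)(v_++\mu)},\quad -v_+\le\mu\le v_- .
$$
Thus $c^2-s^2=1$. With $p=p(\mu)$ let
\begin{equation}\label{rho}
\varrho(\mu)=\max_{0\le\xi\le s}\Bigl(|\mu|\xi+p\sqrt{c^2-\xi^2}\Bigr)=
\begin{cases}c\sqrt{\mu^2+p^2},&|\mu|\le sp,\\ s|\mu|+p,&|\mu|>sp,\end{cases}
\end{equation}
and define
$$
K(\tau,v_-,v_+)=\bigcup_{\max\{0,-v_+\}\le\mu\le v_-}K_{\varrho(\mu)}\bigl([-c\mu,c\mu]\bigr).
$$
This set is compact and symmetric about both axes. It contains $0$, and with each point it contains the vertical segment joining that point to $\R$. Hence it is admissible in Definition~\ref{d:nn}.

\begin{theorem}\label{t:main}
Let $A_0$ be a non-negative operator in $(\calH,\product)$ which commutes with a fundamental symmetry $\wt J$, and let $\|\wt J\|\le\tau$. Let $V$ be bounded and selfadjoint in $(\calH,\product)$ with
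$$
-v_-\|f\|^2\le[Vf,f]\le v_+\|f\|^2,\qquad f\in\calH .
$$
Then $A_0+V$ is non-negative over $\ol\C\setminus\|G^{-1}\|\,K(\tau,v_-,v_+)$, and $\infty$ is not a singular critical point of $A_0+V$.
\end{theorem}

The next theorem shows that the enclosure is optimal even under the more restrictive hypotheses of \cite[Theorem 3.1]{BPT}.

\begin{theorem}\label{t:opt}
Let $\tau\ge1$, $v_->0$ and $v_+\ge-v_-$. There exist a Krein space with $G=J$, a non-negative operator $A_0$ and a bounded selfadjoint operator $V$ with the following properties. The operator $A_0$ is injective, has no singular critical points, and has $\tau_0=\tau$. Moreover, $\min\sigma(JV)=-v_-$, $\max\sigma(JV)=v_+$, and
$$
\sigma(A_0+V)\setminus\R=K(\tau,v_-,v_+)\setminus\R .
$$
\end{theorem}

Unless $\tau=1$ and $v_+=-v_-$, the set $K(\tau,v_-,v_+)$ is the closure of its non-real part, so no smaller compact set will do. In the excepted case it is real.

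\begin{corollary}\label{c:1}
In Theorem~\ref{t:main} let $G=J$ and $v=-\min\sigma(JV)>0$. Then $A_0+V$ is non-negative over $\ol\C\setminus K_r([-d,d])$, where $r=c\sqrt{v\|V\|}$ and $d=cv$. Every non-real spectral point satisfies
$$
|\Im\la|\le\frac{\tau+\tau^{-1}}2\sqrt{v\|V\|},\qquad|\la|\le\sqrt{1+\tau^2}\,\sqrt{v\|V\|}.
$$
Both constants are best possible for every $\tau$.
\end{corollary}

\begin{proof}
Take $v_-=v$ and $v_+=\|V\|$. For $\mu\ge0$ we have $\mu^2+p^2=v\|V\|-\mu(\|V\|-v)\le v\|V\|$. The Cauchy-Schwarz inequality now gives $\varrho(\mu)\le r$ and
$$
\bigl(c\mu+\varrho(\mu)\bigr)^2\le v\|V\|\max_{0\le\xi\le s}\bigl((c+\xi)^2+c^2-\xi^2\bigr)=(1+\tau^2)\,v\|V\| .
$$
The first bound is attained at $\mu=0$. For $v=\|V\|$ the second is attained at $\mu=v\tau/\sqrt{1+\tau^2}$. Apply Theorem~\ref{t:opt}.
\end{proof}

\begin{corollary}\label{c:2}
Let $T$ be selfadjoint in the Hilbert space $\calH$, and let $\eta>0$ satisfy $-\eta<\min\sigma(T)$. Assume that $\infty$ is not a singular critical point of $A_0=G^{-1}(T+\eta)$, and let $\tau=\tau_0$ be as in \eqref{tau0}. Then $G^{-1}T$ is non-negative over $\ol\C\setminus K_r([-d,d])$, where
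$$
r=\frac{\tau-\tau^{-1}}2\,\eta\|G^{-1}\|,\qquad d=\frac{\tau+\tau^{-1}}2\,\eta\|G^{-1}\| .
$$
\end{corollary}

\begin{proof}
Take $V=-\eta G^{-1}$, $v_-=\eta$ and $v_+=-\eta$. Then $\mu=\eta$ and $\varrho(\mu)=s\eta$.
\end{proof}

In the second main result of \cite{BPT}, Theorem 3.3 there, both $r$ and $d$ equal $\frac{1+\tau}2\eta\|G^{-1}\|$.

\begin{remark}
Suppose only that $A_0$ is non-negative and that $\infty$ is not a singular critical point. For $\eta>0$ the operator $A_0+\eta G^{-1}$ is boundedly invertible and has the same domain as $A_0$. By \cite[Proposition 2.3]{BPT} it has no singular critical points. Theorem~\ref{t:main} therefore applies to it and to the perturbation $V-\eta G^{-1}$, with the bounds $v_-+\eta$ and $v_+-\eta$. In this way one obtains an enclosure without any condition at $0$.
\end{remark}

\subsection{Auxiliary estimates}
We work under the assumptions of Theorem~\ref{t:main}. Multiplying $(\cdot,\cdot)$ by $\|G^{-1}\|^{-1}$ multiplies $G$ and $v_\pm$ by $\|G^{-1}\|$ and does not change $\|\wt J\|$. So we may assume that $\|G^{-1}\|=1$. Put
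$$
P_\pm=\tfrac12(I\pm\wt J),\qquad\calH_\pm=P_\pm\calH,\qquad f_\pm=P_\pm f,\qquad n_\pm=\pm[f_\pm,f_\pm]\ge0 .
$$

\begin{lemma}\label{l:geom}
For $f\in\calH$ we have $\|f_\pm\|^2\le c\,n_\pm$ and $|(f_+,f_-)|\le s\sqrt{n_+n_-}$.
\end{lemma}

\begin{proof}
Let $e_\pm\in\calH_\pm$ be unit vectors with $(e_+,e_-)=-\delta\le0$. From $\|e_+-e_-\|\le\tau\|e_++e_-\|$ we get $1+\delta\le\tau^2(1-\delta)$, that is, $\delta\le s/c$. Hence
\begin{equation}\label{angle}
|(f_+,f_-)|\le\frac sc\,\|f_+\|\|f_-\| .
\end{equation}
It follows that $\|f\|^2\ge(1-s^2/c^2)\|f_\pm\|^2$, which means $\|P_\pm\|\le c$.

We now use a spectral radius argument as in \cite{BPT}. The operator $S_\pm=P_\pm G^{-1}|\calH_\pm$ satisfies $[S_\pm f_\pm,f_\pm]=\|f_\pm\|^2$, so it is selfadjoint in the Hilbert space $(\calH_\pm,\pm\product)$. Its norm in that space equals its spectral radius, which is at most $\|P_\pm\|\le c$. This proves the first inequality, and \eqref{angle} then gives the second.
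\end{proof}

For $f\ne0$ put
\begin{equation}\label{mu}
\mu=-\frac{[Vf,f]}{\|f\|^2}\in[-v_+,v_-],\qquad g=GVf+\mu f,\qquad\zeta_\pm=(g-\mu f_\mp,f_\pm).
\end{equation}
Then $(g,f)=0$ and
\begin{equation}\label{Vf}
[Vf,f_\pm]=-\mu\|f_\pm\|^2+\zeta_\pm .
\end{equation}

\begin{lemma}\label{l:zeta}
We have $|\zeta_\pm|\le\varrho(\mu)\sqrt{n_+n_-}$.
\end{lemma}

\begin{proof}
The operator inequality $(GV+v_-)(v_+-GV)\ge0$, evaluated at $f$, says that $\|g\|\le p(\mu)\|f\|$. By Lemma~\ref{l:geom} we can write $|(f_+,f_-)|=\xi\sqrt{n_+n_-}$ with $0\le\xi\le s$. The pairs $(f,f_\pm)$ and $(f_+,f_-)$ have the same Gram determinant, so
\begin{equation}\label{gram}
\|f\|^2\dist(f_\pm,\C f)^2=\|f_+\|^2\|f_-\|^2-|(f_+,f_-)|^2\le(c^2-\xi^2)\,n_+n_- .
\end{equation}
Since $g\perp f$, we obtain $|(g,f_\pm)|\le p(\mu)\sqrt{c^2-\xi^2}\sqrt{n_+n_-}$. The claim follows from \eqref{rho}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
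Put $A=A_0+V$ and $K=K(\tau,v_-,v_+)$. In view of Proposition~\ref{p:known}(ii), only (a) and (b) in Definition~\ref{d:nn} need to be checked. By \eqref{ap} it is enough to consider $\la\in\sigma_{ap}(A)$.

For $f\in\dom A_0$ the numbers $a_\pm=[A_0f,f_\pm]=[A_0f_\pm,f_\pm]$ are non-negative, and \eqref{Vf} gives
$$
[(A-\la)f,f_\pm]=a_\pm-\mu\|f_\pm\|^2+\zeta_\pm\mp\la n_\pm .
$$
Apply this to a normalized sequence $(f_k)$ with $(A-\la)f_k\to0$. Along a subsequence the quantities $\mu$, $n_\pm$, $\|f_\pm\|^2$, $\zeta_\pm$ converge, and hence so do $a_\pm$. We denote the limits by the same letters, except that $b_\pm$ is the limit of $\|f_\pm\|^2$. Then
\begin{equation}\label{two}
\pm\la n_\pm=a_\pm-\mu b_\pm+\zeta_\pm,\qquad\la(n_+-n_-)=a_++a_--\mu,
\end{equation}
where the last identity comes from $[(A-\la)f_k,f_k]\to0$. The lemmas give $0\le b_\pm\le cn_\pm$, $|\zeta_\pm|\le\varrho(\mu)\sqrt{n_+n_-}$ and $n_++n_->0$.

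Suppose that $\la(n_+-n_-)$, which is real by \eqref{two}, is not positive. Then $\mu\ge0$, so $\max\{0,-v_+\}\le\mu\le v_-$. Dividing the first identity in \eqref{two} by $\pm n_\pm$, we find
\begin{align}
n_+\ge n_-\quad&\Longrightarrow\quad\la\in K_{\varrho(\mu)}\bigl([-c\mu,\infty)\bigr),\label{i1}\\
n_-\ge n_+\quad&\Longrightarrow\quad\la\in K_{\varrho(\mu)}\bigl((-\infty,c\mu]\bigr).\label{i2}
\end{align}

If $\la\notin\R$, then $n_+=n_-$ by \eqref{two}. Both conclusions hold, and so $\la\in K_{\varrho(\mu)}([-c\mu,c\mu])\subset K$. If $\la>0$ is not of positive type, the sequence can be chosen with $n_+\le n_-$. Then \eqref{i2} gives $0<\la\le c\mu+\varrho(\mu)$, so $\la\in K$. In the same way \eqref{i1} shows that a point $\la<0$ which is not of negative type lies in $K$.\qed

\subsection{Proof of Theorem~\ref{t:opt}}
On $\C^2\oplus\C^2$, with Euclidean product $\langle\cdot,\cdot\rangle$, let
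$$
\wt J=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\quad J=\begin{pmatrix}cI&sI\\-sI&-cI\end{pmatrix},\quad\product=\langle\wt J\cdot,\cdot\rangle,\quad(\cdot,\cdot)=[J\cdot,\cdot].
$$
Both $J$ and $\wt J$ are fundamental symmetries. The operator $J\wt J$ is selfadjoint for $(\cdot,\cdot)$ and has the eigenvalues $c\pm s=\tau^{\pm1}$. Hence $\|\wt J\|=\tau$.

The points
\begin{equation}\label{dense}
\la=t+\theta\varrho(\mu),\qquad\mu>0,\quad-v_+\le\mu\le v_-,\quad-c\mu<t<c\mu,\quad|\theta|\le1,
\end{equation}
are dense in $K=K(\tau,v_-,v_+)$. We realize each of them as an eigenvalue in this four-dimensional space. Let $\xi$ be a maximizer in \eqref{rho}, let $p=p(\mu)$, and put
$$
z=\xi\,(|\Re\theta|+i\Im\theta),\qquad\omega=\theta p\sqrt{c^2-\xi^2}.
$$
As $|z|\le s$, there are $f_\pm\in\calH_\pm$ with $n_\pm=1$ and $(f_+,f_-)=z$. They satisfy $\|f_\pm\|^2=c$. Let $f=f_++f_-$. By the identity in \eqref{gram}, $\|f\|\dist(f_+,\C f)=\sqrt{c^2-|z|^2}\ge\sqrt{c^2-\xi^2}$. So there is $g\perp f$ with $(g,f_+)=\omega$ and $\kappa:=\|g\|/\|f\|\le p$.

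Choose a $(\cdot,\cdot)$-orthonormal basis $e_1,\dots,e_4$ with $f=\|f\|e_1$ and $g=\|g\|e_2$. In this basis let
$$
W=\begin{pmatrix}-\mu&\kappa\\\kappa&\mu+v_+-v_-\end{pmatrix}\oplus\begin{pmatrix}-v_-&0\\0&v_+\end{pmatrix},\qquad V=JW .
$$
Since $\kappa\le p$, the eigenvalues of the first block lie in $[-v_-,v_+]$. Thus $\sigma(JV)$ has minimum $-v_-$ and maximum $v_+$. The quantities in \eqref{mu} are the given $\mu$ and $g$, together with $\zeta_+=\omega-\mu\ol z$ and $\zeta_-=-\omega-\mu z$. For $h=(\la-V)f$ we get from \eqref{Vf}
$$
[h_\pm,f_\pm]=\pm\la+c\mu-\zeta_\pm=c\mu\pm t+\mu\xi\,(|\Re\theta|\pm\Re\theta)>0 .
$$

If two vectors $x,y$ in a Hilbert space have a positive scalar product, then some positive definite operator maps $x$ to $y$. One can take a suitable positive multiple of the projection onto $\C y$ plus the projection onto $x^\perp$. Hence there are positive definite operators $B_\pm$ in $(\calH_\pm,\pm\product)$ with $B_\pm f_\pm=\pm h_\pm$. The operator $A_0=B_+\oplus(-B_-)$ is non-negative and injective, it commutes with $\wt J$, and $(A_0+V)f=\la f$.

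Finally, take the orthogonal sum of these examples over a countable dense set of points \eqref{dense}. The resulting $A_0$ is non-negative, injective and selfadjoint for $[\wt J\cdot,\cdot]$. It therefore has no singular critical points, and $\tau_0=\|\wt J\|=\tau$. The spectrum of $A_0+V$ is closed, so it contains $K$. Theorem~\ref{t:main} gives the opposite inclusion off the real axis.\qed

\section{Differential operators with indefinite weights}
\subsection{Indefinite Sturm-Liouville operators}
Let $q\in L^1_{\rm loc}(\R)$ be real and bounded from below. The limit point case holds at $\pm\infty$, so the maximal operator $T=-d^2/dx^2+q$ is selfadjoint in $L^2(\R)$. Let $J$ be multiplication by $\sgn(\cdot)$ and let $A=JT$.

Denote by $\Lambda$ the set of all non-real eigenvalues of the problems
\begin{equation}\label{Rich}
-f''-f=\la\sgn(\cdot)f\quad\text{on }(-a,b),\qquad f(-a)=f(b)=0,
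\end{equation}
where $a$ and $b$ range over $(0,\infty)$. Explicitly, a non-real $\la$ belongs to $\Lambda$ if and only if
$$
\sqrt{1+\la}\,\cot\bigl(b\sqrt{1+\la}\bigr)+\sqrt{1-\la}\,\cot\bigl(a\sqrt{1-\la}\bigr)=0\quad\text{for some }a,b>0 .
$$
Two constants describe the size of $\Lambda$. Put
$$
F(\alpha)=\alpha(1+\alpha^2)\Bigl(\frac\pi2+\arctan\alpha\Bigr)+\alpha^2,\qquad H(\beta)=\beta\cosh\bigl(\beta(\pi+\arccos\beta)\bigr).
$$
The function $F$ increases on $(0,\infty)$ and $H$ increases on $(0,\frac12]$. Let $\alpha_*=0.3837\ldots$ and $\beta_*=0.3770\ldots$ be the roots of $F=1$ and $H=1$ in these intervals, and set
$$
r_*=\frac{1+\alpha_*^2}{1-\alpha_*^2}=1.3453\ldots,\qquad y_*=\frac{2\beta_*}{1-\beta_*^2}=0.8790\ldots
$$
The proof uses only the rough bounds $0.38<\alpha_*<0.39$ and $\beta_*<0.378$, which follow by evaluating $F$ and $H$ at these points.

\begin{theorem}\label{t:SL}
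Let $\gamma>0$.
\begin{itemize}
\item[\rm(i)] If $q\ge-\gamma$, then $\sigma(A)\setminus\R\subset\gamma\Lambda$. The spectral points in $(\gamma r_*,\infty)$ are of positive type, and those in $(-\infty,-\gamma r_*)$ are of negative type. If also $q\in L^\infty(\R)$, then $A$ is non-negative over $\ol\C\setminus\gamma\ol\Lambda$, where $\ol\Lambda$ is the closure of $\Lambda$.
\item[\rm(ii)] Each point of $\gamma\Lambda$ is a limit of non-real eigenvalues of operators $A$ with $q\in L^\infty(\R)$ and $\essinf q=-\gamma$.
\item[\rm(iii)] If $\la\in\Lambda$, then $\Lambda$ contains every non-real $\la'$ with $|\Re\la'|\le|\Re\la|$ and $|\Im\la'|\le|\Im\la|$. Moreover, $iy_*\in\Lambda$, $\ol\Lambda\cap\R=[-r_*,r_*]$, and
$$
|\Im\la|\le y_*,\qquad|\la|<r_*\qquad\text{for all }\la\in\Lambda .
$$
\end{itemize}
In particular, the non-real spectrum satisfies $|\Im\la|\le y_*\gamma$ and $|\la|<r_*\gamma$, and both constants are best possible.
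\end{theorem}

We prepare the proof with four lemmas. Fix $z=E+iy$ with $y>0$, and identify $m=u+iyN\in\C^+$ with the pair $(N,u)$. For $0\le Q\in L^1_{\rm loc}[0,\infty)$ consider
\begin{equation}\label{half}
-f''+Qf=zf .
\end{equation}
The Weyl function is $m_Q(z)=f'(0)$, where $f$ is the $L^2(\R^+)$ solution with $f(0)=1$. Its coordinate $N$ equals $\int_0^\infty|f|^2$.

For any solution $f$, the quotient $m=f'/f$ satisfies $\dot m=m^2+z-Q$ as a function of $t=-x$. In coordinates,
\begin{equation}\label{ric}
\dot N=1+2Nu,\qquad\dot u=u^2+E-y^2N^2-Q .
\end{equation}
For $L>0$ and $k=\sqrt z$ in the first quadrant put
$$
M_z(L)=-k\cot kL,\qquad\text{for which}\quad N=|\sin kL|^{-2}\int_0^L|\sin kx|^2\,dx>0 .
$$
This is the limit of $m_Q(z)$ for $Q=n\mathbf 1_{(L,\infty)}$ as $n\to\infty$, because $f'(L)/f(L)=-\sqrt{n-z}\to\infty$. The convergence is locally uniform in $z$.

A {\it barrier for $z$} is a continuous concave function $g$ on a bounded interval $(0,N_g]$, of class $C^1$ in the interior, such that
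\begin{equation}\label{bar}
(1+2Ng)g'\ge g^2+E-y^2N^2\quad\text{on }(0,N_g),\qquad1+2N_g\,g(N_g)=0 .
\end{equation}
We put $R_g=\{(N,u):0<N\le N_g,\ u\le g(N)\}$.

\begin{lemma}\label{l:bar}
If $g$ is a barrier for $z$, then $R_g$ contains $m_Q(z)$ for every $Q\ge0$ and $M_z(L)$ for every $L>0$.
\end{lemma}

\begin{proof}
Fix an interior point $m_0$ of $R_g$, and let $f\ne0$ solve \eqref{half} with $f'(\ell)=m_0f(\ell)$. Since $(\Im f'\ol f)'=-y|f|^2$, the trajectory $m=f'/f$ exists for $-\ell\le t\le0$ and stays in a compact subset of $\C^+$. As long as $N<N_g$, the function $\delta=u-g(N)$ satisfies
$$
\dot\delta\le(u+g-2Ng')\,\delta
$$
by \eqref{ric} and \eqref{bar}. By concavity the bracket is bounded from below along the trajectory, say by $-C$. As $\delta<0$ initially, $e^{Ct}\delta$ is non-increasing, and $\delta$ stays below a negative constant. At a first time with $N=N_g$ we would have $\dot N=2N_g\delta<0$, which is impossible. Hence $f'(0)/f(0)\in R_g$.

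As $\ell\to\infty$ the Weyl discs shrink to a point, so $f'(0)/f(0)\to m_Q(z)$. Since $R_g$ is closed in $\C^+$, it contains $m_Q(z)$ and also the limits $M_z(L)$.
\end{proof}

\begin{lemma}\label{l:U}
An initial arc of the curve $L\mapsto M_z(L)$ is the graph of a barrier $U=U_z$. In the interior of its domain, $1+2NU>0$ and
\begin{equation}\label{ode}
(1+2NU)U'=U^2+E-y^2N^2 .
\end{equation}
Moreover, $NU$ is analytic at $N=0$, and
\begin{equation}\label{asy}
U(N)=-\frac1{3N}+\frac{3E}5N+O(N^3).
\end{equation}
\end{lemma}

\begin{proof}
The function $M=M_z$ satisfies $M'=k^2/\sin^2kL=M^2+z$, so it solves \eqref{ric} with $Q=0$ and $t=L$. From $M''=2MM'$ we get $(\arg M')'=2\Im M>0$. We have $\arg M'\to0$ as $L\to0$, and $\Im M\to\Re k>0$ as $L\to\infty$. Hence $\arg M'=\pi$ at exactly one point $L_z$.

On $(0,L_z)$ we have $\dot N=1+2Nu>0$, and $\dot N=0$ at $L_z$. So this arc is the graph of a solution $U$ of \eqref{ode}. It is concave because $U'=y\cot\arg M'$ decreases. Finally, the Laurent series of the cotangent gives
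$$
N=\frac L3+\frac{2E}{45}L^3+O(L^5),\qquad u=-\frac1L+\frac E3L+O(L^3).
$$
Eliminating $L$ yields the last assertion.
\end{proof}

We write $R_z$ for $R_{U_z}$.

\begin{lemma}\label{l:conc}
{\rm(i)} If $E\le E'$ and $0<y'\le y$, then $R_{E+iy}\subset R_{E'+iy'}$ in the $(N,u)$-plane.

{\rm(ii)} For fixed $y$ and $N$, the function $E\mapsto U_{E+iy}(N)$ is concave on the half-line where it is defined.
\end{lemma}

\begin{proof}
The function $U_{E'+iy'}$ is a barrier for $E+iy$. So (i) follows from Lemmas~\ref{l:bar} and \ref{l:U}.

By (i) the function in (ii) is monotone, so it suffices to prove midpoint concavity. Let $E_1>E_2$, $\bar E=\frac12(E_1+E_2)$ and $U_j=U_{E_j+iy}$. We work in the interior of the domain of $U_2$. By (i), $U_1$ and $U:=U_{\bar E+iy}$ are defined there as well. Put
$$
P_j=1+2NU_j,\qquad X_j=\frac{1-2NU_j+4N^2U_j'}{\sqrt N},\qquad D=\frac{U_1-U_2}{(E_1-E_2)\sqrt N},
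$$
and let $\bar U,\bar P,\bar X$ denote the arithmetic means over $j=1,2$. Differentiating \eqref{ode} gives $P_jU_j''=-2N(U_j'^2+y^2)$. Therefore
$$
\sqrt N\,X_j'=-\frac{P_j}{2N}+4NU_j'+4N^2U_j''=-\frac{(P_j-4N^2U_j')^2+16y^2N^4}{2NP_j}<0 .
$$

Subtracting the equations \eqref{ode} for $U_1$ and $U_2$, we obtain
$$
\sqrt N\,\bar P\,D'=h,\qquad\text{where}\quad h=1-\tfrac12\bar XD .
$$
By \eqref{asy}, $D>0$ near $0$, and $h\to1-\frac12\cdot3\cdot\frac35=\frac1{10}$ as $N\to0$. At a first zero of $h$ we would have $D>0$ and $D'=0$, hence $h'=-\frac12\bar X'D>0$. This is impossible. Thus $D$ is positive and increasing.

Averaging the two equations \eqref{ode} now gives
$$
\bar P\bar U'=\bar U^2+\bar E-y^2N^2-\tfrac14(E_1-E_2)^2N^2(D^2)'\le\bar U^2+\bar E-y^2N^2 .
$$
So $\delta=\bar U-U$ satisfies $\bar P\delta'\le(\bar U+U-2NU')\delta$. By \eqref{asy} the bracket is negative near $0$, and $\delta(0+)=0$. If $\delta(N_1)>0$, the differential inequality would force $\delta>0$ on $(0,N_1]$, and then $\delta'<0$ near $0$. This contradicts $\delta(0+)=0$. Hence $\bar U\le U$, and by continuity this also holds at the endpoint of the domain.
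\end{proof}

\begin{lemma}\label{l:sturm}
Let $0<b\le\infty$, $Q\ge0$, and $z\in\C$ with $\Re z=\nu^2$, $\nu>0$. Let $f$ solve \eqref{half} on $[0,b)$ with $f(0)=1$ and $\Re f'(0)\ge\kappa>0$. If $b<\infty$, assume that $f(b)=0$. Then
$$
2\kappa\int_0^b|f|^2\ge F(\kappa/\nu),
$$
and the inequality is strict if $f'(0)\notin\R$.
\end{lemma}

\begin{proof}
The function $\varphi(x)=\cos\nu x+\frac\kappa\nu\sin\nu x$ is positive on $[0,\ell)$, where $\nu\ell=\frac\pi2+\arctan\frac\kappa\nu$. A direct integration gives $2\kappa\int_0^\ell\varphi^2=F(\kappa/\nu)$. Up to the first zero of $f$,
$$
|f|''=\bigl(Q-\nu^2+(\Im(f'/f))^2\bigr)|f|\ge-\nu^2|f| .
$$
So $|f|'\varphi-|f|\varphi'$ is non-decreasing, and hence non-negative, as long as $|f|$ and $\varphi$ are positive. It follows that $b\ge\ell$ and $|f|\ge\varphi$ on $[0,\ell)$. If $\Im f'(0)\ne0$, then $|f|>\varphi$ on $(0,\ell)$.
\end{proof}

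\begin{proof}[Proof of Theorem~\ref{t:SL}]
A dilation reduces everything to $\gamma=1$. The set $\Lambda$ is symmetric about both axes. For $\la=\xi+iy$ with $y>0$ put $z_\pm=1\pm\xi+iy$. The proof has six parts.

\medskip\noindent{\it 1. A criterion for $\la\in\Lambda$.}
Let $f$ be an eigenfunction of \eqref{Rich}. For $x>0$ the functions $f(x)$ and $\ol{f(-x)}$ solve \eqref{half} with $Q=0$ and with $z=z_+$ and $z=z_-$, respectively. Thus $\la\in\Lambda$ means that $M_{z_+}(b)=-\ol{M_{z_-}(a)}$ for some $a,b>0$. In other words, the two points have the same $N$ and opposite $u$. We claim that
\begin{equation}\label{crit}
\la\in\Lambda\quad\Longleftrightarrow\quad\text{there are }(N,u_\pm)\in R_{z_\pm}\text{ with }u_++u_-\ge0 .
\end{equation}
The implication from left to right follows from Lemma~\ref{l:bar}. Conversely, the right-hand side gives $U_{z_+}(N)+U_{z_-}(N)\ge0$. This sum tends to $-\infty$ as $N\to0$, so it has a zero. By Lemma~\ref{l:U} the zero provides $a$ and $b$.

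\medskip\noindent{\it 2. The inclusion in {\rm(i)}, and assertion {\rm(ii)}.}
Let $T_\pm$ be the Dirichlet operators on $\R^\pm$. Both $A$ and the selfadjoint operator $T_+\oplus(-T_-)$ are one-dimensional extensions of their common restriction. Hence $A-\la$ is Fredholm of index $0$ for non-real $\la$, and the non-real spectrum consists of eigenvalues.

Put $Q_\pm(x)=q(\pm x)+1\ge0$. As in part 1, $\la\in\C^+$ is an eigenvalue if and only if $m_{Q_+}(z_+)=-\ol{m_{Q_-}(z_-)}$. Lemma~\ref{l:bar} and \eqref{crit} then give $\la\in\Lambda$. The lower half-plane follows by conjugation.

For (ii), let $\la_0\in\C^+$ be an eigenvalue of \eqref{Rich}. Let $q=-1$ on $(-a,b)$ and $q=n-1$ elsewhere. The eigenvalues of $A$ in $\C^+$ are the zeros of the holomorphic function $m_{Q_+}(1+\la)+m_{Q_-}(1-\la)$. As $n\to\infty$, this function converges locally uniformly to the sum $-\sqrt{1+\la}\cot(b\sqrt{1+\la})-\sqrt{1-\la}\cot(a\sqrt{1-\la})$. The limit vanishes at $\la_0$. It does not vanish identically, since it is meromorphic in $\C$ and has poles. Hurwitz's theorem gives (ii).

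\medskip\noindent{\it 3. The shape of $\Lambda$ and the imaginary part.}
Let $\xi\ge0$. By Lemma~\ref{l:conc}(i), the right-hand side of \eqref{crit} persists when $y$ decreases. By Lemma~\ref{l:conc}(ii), $U_{z_+}(N)+U_{z_-}(N)$ is an even concave function of $\xi$. So the right-hand side also persists when $\xi$ decreases to any smaller non-negative value. This proves the first statement in (iii), and it reduces the bound for $\Im\la$ to the case $\la=iy$.

By \eqref{crit} and Lemma~\ref{l:bar}, $iy\in\Lambda$ if and only if $\Re M_{1+iy}(L)\ge0$ for some $L>0$. Write $\sqrt{1+iy}=\nu(1+i\beta)$, so that $0<\beta<1$ and $y=2\beta/(1-\beta^2)$. With $t=2\nu L$,
$$
\Re M_{1+iy}(L)=-\nu\,\frac{\psi_\beta(t)}{\cosh\beta t-\cos t},\qquad\psi_\beta(t)=\sin t+\beta\sinh\beta t .
$$
For $\beta=\beta_*$, both $\psi_\beta$ and $\psi_\beta'$ vanish at $t=\pi+\arccos\beta_*$. Also, $\psi_\beta$ is positive on $(0,\pi]$, convex on $[\pi,2\pi]$, and satisfies $\psi_\beta(t+2\pi)>\psi_\beta(t)$. Hence $\min_{t>0}\psi_{\beta_*}(t)=0$. Since $\psi_\beta(t)$ is strictly increasing in $\beta$, we conclude that $iy\in\Lambda$ if and only if $y\le y_*$.

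\medskip\noindent{\it 4. The modulus.}
Suppose that $\la\in\Lambda$ with $\xi\ge0$ and $|\la|\ge r_*$. Since $1+y_*^2<1.78<r_*^2$, part 3 gives $\xi>1$. Put
$$
\omega=\alpha_*^2,\qquad\kappa=\alpha_*\sqrt{1+\xi},\qquad E=1-\xi,\qquad g(N)=-\frac1{4N}-\kappa^2N,\qquad N_g=\frac1{2\kappa}.
$$
We show that $g$ is a barrier for $z_-$. It is concave, $1+2N_g\,g(N_g)=0$, and
$$
(1+2Ng)g'-g^2+y^2N^2=\frac1{16N^2}+(\kappa^4+y^2)N^2-\frac32\kappa^2\ge\frac12\sqrt{\kappa^4+y^2}-\frac32\kappa^2 .
$$
So it suffices to verify $\sqrt{\kappa^4+y^2}\ge3\kappa^2+2E$.

We have $\kappa^2+E=(1-\omega)(r_*-\xi)$. If $\xi\ge r_*$, then $3\kappa^2+2E\le\kappa^2$ and we are done. If $1<\xi<r_*$, then $2\kappa^2+E\le4\omega$, and
$$
(3\kappa^2+2E)^2-\kappa^4=4(\kappa^2+E)(2\kappa^2+E)\le16\omega(1-\omega)(r_*-\xi)\le r_*^2-\xi^2\le y^2 .
$$
Here we used $16\omega(1-\omega)<2.1<r_*+1$. Thus $g$ is a barrier.

Let $f$ be an eigenfunction of \eqref{Rich} with $f(0)=1$. Then $f'(0)=u+iyN$ with $N=\int_0^b|f|^2$, and $M_{z_-}(a)$ has the coordinates $(N,-u)$. Since $g\le-\kappa$, Lemma~\ref{l:bar} gives $u\ge\kappa$ and $2\kappa N\le1$. On the other hand, Lemma~\ref{l:sturm} with $\nu=\sqrt{1+\xi}$ gives $2\kappa N>F(\alpha_*)=1$. This contradiction shows that $|\la|<r_*$ on $\Lambda$.

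\medskip\noindent{\it 5. Sharpness of $r_*$.}
Let $1<\xi<r_*$, and now put $\kappa=\sqrt{\xi-1}$ and $\nu=\sqrt{\xi+1}$. Then $\kappa/\nu<\alpha_*$. Let $y\to0$. The coordinates $(N_-,u_-)$ of the Weyl value $i\sqrt{z_-}\in R_{z_-}$, which belongs to $Q=0$, tend to $(\frac1{2\kappa},-\kappa)$. Locally uniformly in $L\in(0,\pi/\nu)$, the coordinates of $M_{z_+}(L)$ tend to
$$
N_0(L)=\frac1{\sin^2\nu L}\int_0^L\sin^2\nu x\,dx,\qquad u_0(L)=-\nu\cot\nu L .
$$
With $\ell$ as in the proof of Lemma~\ref{l:sturm}, we have $u_0(\ell)=\kappa$ and $2\kappa N_0(\ell)=F(\kappa/\nu)<1$. Moreover, $u_0$ is increasing and $N_0(L)\to\infty$ as $L\to\pi/\nu$. Choose $\ell<L_1<L_2<\pi/\nu$ with $N_0(L_1)<\frac1{2\kappa}<N_0(L_2)$.

For small $y$ there is then $L\in[L_1,L_2]$ such that $M_{z_+}(L)$ has coordinates $(N_-,u_+)$ with $u_++u_->0$. By \eqref{crit}, $\xi+iy\in\Lambda$. Together with parts 3 and 4, this completes the proof of (iii).

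\medskip\noindent{\it 6. Real spectral points.}
Suppose that $\la>r_*$ is a spectral point which is not of positive type, and put $\kappa=\sqrt{\la-1}$. Choose $f_k$ with $\|f_k\|=1$, $(A-\la)f_k\to0$ and $\lim[f_k,f_k]\le0$. We may assume that $f_k\to f$ weakly in the graph norm, so that $Af=\la f$. For $h\in\dom A$ and $x\le0$, integration by parts and $q+\la\ge\kappa^2$ give
\begin{equation}\label{left}
\int_{-\infty}^x\bigl(|h'|^2+\kappa^2|h|^2\bigr)\le h'(x)\ol{h(x)}-\int_{-\infty}^x\bigl((A-\la)h\bigr)\ol h .
\end{equation}
The functionals $h\mapsto h(0)$ and $h\mapsto h'(0)$ are continuous in the graph norm. Taking $h=f_k-f$ and $x=0$ therefore shows that $f_k\to f$ in $L^2(\R^-)$. Consequently $\int_{-\infty}^0|f|^2\ge\frac12$ and $[f,f]\le0$.

The eigenspace is one-dimensional, so after multiplication by a constant $f$ is real. With $h=f$, \eqref{left} gives $f'(x)f(x)\ge\kappa f(x)^2$ for $x\le0$. Integrating, we get $f(0)^2\ge2\kappa\int_{-\infty}^0f^2>0$. Normalize $f(0)=1$. Then $f'(0)\ge\kappa$ and $2\kappa\int_{-\infty}^0f^2\le1$. Since $\kappa/\sqrt{\la+1}>\alpha_*$, Lemma~\ref{l:sturm} gives $2\kappa\int_0^\infty f^2>1$. Hence $[f,f]>0$, a contradiction. The interval $(-\infty,-r_*)$ is treated by the reflection $x\mapsto-x$.

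Finally, (iii) shows that $\ol\Lambda$ is admissible in Definition~\ref{d:nn}. If $q\in L^\infty(\R)$, then $A$ is a bounded perturbation of $-\sgn(\cdot)\,d^2/dx^2$. This operator is injective and has no singular critical points \cite{CN}. Proposition~\ref{p:known} therefore yields condition (c), and (i) is proved.
\end{proof}

The lower bound for $q$ in Theorem~\ref{t:SL} cannot be replaced by a lower bound for $T$, whatever the constants. The potential below is a shift of one from the family studied in \cite{BKT}.

\begin{example}\label{ex}
Let $0<\delta<1$ and $q(x)=1-\delta-2\sech^2x$. Then $\min\sigma(T)=-\delta$, with ground state $\sech x$. Put $\la=i\sqrt{\delta(2-\delta)}$ and $\kappa=\sqrt{1-\delta-\la}$, where $\Re\kappa>0$. The function $f(x)=e^{-\kappa x}(1+\kappa^{-1}\tanh x)$ solves $-f''+qf=\la f$ and lies in $L^2(\R^+)$. It satisfies $f(0)=1$ and
$$
f'(0)^2=\frac{(\la+\delta)^2}{1-\delta-\la}=-2\delta .
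$$
So $f'(0)$ is purely imaginary, and the extension $f(-x)=\ol{f(x)}$ is an eigenfunction of $A$. Hence $|\la|/|\min\sigma(T)|=\sqrt{2/\delta-1}$. After a dilation we obtain bounded potentials with $\min\sigma(T)=-1$ and arbitrarily large non-real eigenvalues.
\end{example}

\subsection{Second order elliptic operators}
Let $T$ be the selfadjoint Dirichlet realization of a uniformly elliptic second order expression on a domain $\Omega\subset\R^n$, as in \cite[Section 4.2]{BPT}. Let $w$ be real with $w,w^{-1}\in L^\infty(\Omega)$, and choose $\eta>0$ with $-\eta<\min\sigma(T)$. Taking for $G$ the multiplication by $w$ in Corollary~\ref{c:2}, we obtain the following result.

\begin{corollary}
Assume that $\infty$ is not a singular critical point of $w^{-1}(T+\eta)$, and let $\tau$ be the quantity \eqref{tau0} for this operator. Then $w^{-1}T$ is non-negative over $\ol\C\setminus K_r([-d,d])$, where
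$$
r=\frac{\tau-\tau^{-1}}2\,\eta\|w^{-1}\|_\infty,\qquad d=\frac{\tau+\tau^{-1}}2\,\eta\|w^{-1}\|_\infty .
$$
\end{corollary}

The assumption holds under the hypotheses of \cite[Theorem 4.3]{BPT} and its corollaries, where $r=d=\frac{1+\tau}2\eta\|w^{-1}\|_\infty$ was obtained. We do not claim optimality within the class of elliptic operators.

\end{document}
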